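# A short proof that Orlicz–Lorentz spaces embed into $L_1$ under one Hardy inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prochno proved that the Orlicz–Lorentz spaces $\ell^n_{M,a}$ embed uniformly into $L_1$ if $M$ satisfies a growth condition and the norm satisfies two Hardy-type inequalities. We give a short, elementary and self-contained proof. It also shows that the growth condition and the first Hardy inequality can be dropped. The distortion is at most $240(1+C_2)$, where $C_2$ is the constant in the remaining inequality. This linear dependence on $C_2$ is optimal.

## 1. Introduction

An *Orlicz function* is a convex function $M:[0,\infty)\to[0,\infty)$ with $M(0)=0$ and $M(t)>0$ for $t>0$. As in [7, Section 2], we assume that $M(t)/t\to0$ as $t\to0$. Such a function is continuous and strictly increasing, and $M(t)/t$ is non-decreasing.

For $x\in\mathbb R^n$, let $x^*$ be the non-increasing rearrangement of $(|x_i|)_{i=1}^n$. Given weights $a_1\ge\dots\ge a_n>0$, the Orlicz–Lorentz space $\ell^n_{M,a}$ is $\mathbb R^n$ with the norm
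$$
\|x\|=\|x\|_{M,a}=\inf\Big\{\rho>0:\ \sum_{i=1}^n M(a_ix_i^*/\rho)\le1\Big\}.
$$
Define $Hx\in\mathbb R^n$ by
$$
(Hx)_k=\Big(\frac1k\sum_{i=k+1}^n (x_i^*)^2\Big)^{1/2}.
$$
We write $L_1^N$ for $\mathbb R^N$ with the normalized $\ell_1$-norm. It is isometric to $\ell_1^N$.

### Previous results

Bretagnolle and Dacunha-Castelle [2] showed that Orlicz spaces with a $2$-concave Orlicz function embed into $L_1$. Kwapień and Schütt [6] characterized the finite-dimensional symmetric subspaces of $L_1$ by means of averages over permutations. Schütt used such averages to determine which Lorentz spaces embed [9] and to construct explicit embeddings of Orlicz spaces [10]. For Orlicz–Lorentz spaces, the best result I know is the following.

**Theorem A** (Prochno [7, Theorem 1.1]). *Let $1<p<2$, and let $M(t)/t^{p-\epsilon}$ be non-increasing for some $\epsilon\in(0,p-1)$. Suppose that, with absolute constants $C_1,C_2$, every $x\in\mathbb R^n$ satisfies*
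$$
\Big\|\Big(\big(\tfrac1k\textstyle\sum_{i\le k}(x_i^*)^p\big)^{1/p}\Big)_{k=1}^n\Big\|\le C_1\|x\|, \tag{H1}
$$
$$
\|Hx\|\le C_2\|x\|. \tag{H2}
$$
*Then there is an $n$-dimensional subspace $Y_n$ of $L_1^{n!^32^{2n}}$ with Banach–Mazur distance $d_{BM}(\ell^n_{M,a},Y_n)\le D$, where $D$ depends only on $p$.*

The proof in [7] is the only one I know. It rests on two combinatorial inequalities proved elsewhere, [8, Lemma 2.6] and [9, Lemma 2.3]. These are combined in an average over three permutations that passes through $\ell_p$. The resulting Orlicz function is compared with $M$ through conjugate functions, and Khintchine's inequality then gives the embedding.

### What is new

**Theorem 1.** *Let $M$ be any Orlicz function and let $a_1\ge\dots\ge a_n>0$. If (H2) holds for all $x\in\mathbb R^n$, then there is a linear map $T:\mathbb R^n\to\ell_1^N$, with $N=(4n-1)^n$, such that*
$$
\tfrac1{16}\|x\|\le\|Tx\|_1\le15(1+C_2)\|x\|\qquad(x\in\mathbb R^n).
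$$

Since $n!^2=\prod_{k=1}^n k(n+1-k)\ge n^n$, we have $N\le n!^2\,2^{2n}\le n!^3\,2^{2n}$. So Theorem 1 contains Theorem A, including its target dimension, with
$$
D=240(1+C_2).
$$
Neither (H1) nor the growth condition is needed, and $D$ does not depend on $p$, $\epsilon$ or $C_1$.

The proof uses none of the tools listed after Theorem A. It needs only independence, convexity, and the inequalities of Markov and Cauchy–Schwarz.

The idea is to compute the largest entry of one random matrix in two ways.

* The columns are independent. This shows that *every* Orlicz–Lorentz norm is equivalent to an expected maximum $\mathbb E\max_i|x_i|V_i$ (Proposition 3).
* The rows are conditionally i.i.d. This lets us bound $\mathbb E(\sum_i x_i^2V_i^2)^{1/2}$ by the same expected maximum, evaluated at $x^*+Hx$ (Lemma 4).

Averaging over signs $\varepsilon_i$ places $\mathbb E|\sum_i\varepsilon_ix_iV_i|$ between the expected maximum and the expected square function, and (H2) makes these two comparable.

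**Credits.** The link between expected maxima and Orlicz norms is due to Kwapień and Schütt [6] and to Gordon, Litvak, Schütt and Werner [4]. Lemma 2 is a form of the standard estimate behind it. Random variables that generate a prescribed Orlicz norm were constructed in [3, 1], and (1) below is a variant of that construction. Random subsets of coordinates are used to detect Lorentz norms in [9, 7]. The split into an $L_1$ part and an $L_2$ part in Lemma 4 is classical; see for example [5].

## 2. The proof

We write $\mathbb E[W;A]$ for $\mathbb E(W\mathbf 1_A)$.

**Lemma 2.** *Let $W_1,\dots,W_n\ge0$ be independent and integrable, and put $s=\sum_k\mathbb E[W_k;W_k>1]$. Then*
$$
\frac{s}{1+s}\le\mathbb E\max_kW_k\le1+s.
$$

*Proof.* The upper bound follows from $\max_kW_k\le1+\sum_kW_k\mathbf 1_{\{W_k>1\}}$.

For the lower bound, let $\mu=\mathbb E\max_kW_k$. The events $A_k=\{W_k>1,\ W_j\le1\text{ for all }j\ne k\}$ are disjoint. By independence and Markov's inequality,
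$$
\mu\ge\sum_k\mathbb E[W_k;A_k]\ge s\,\mathbb P(\max_jW_j\le1)\ge s(1-\mu).\qquad\blacksquare
$$

### The norm is an expected maximum

**Proposition 3.** *For every $M$ and $a$ there are integrable random variables $V_1,\dots,V_n\ge0$, which are i.i.d. conditionally on a random vector $(Z_1,\dots,Z_n)$, such that*
$$
\tfrac18\|x\|\le\mathbb E\max_i|x_i|V_i\le3\|x\|\qquad(x\in\mathbb R^n).
$$

*Proof.* Replacing $M(t)$ by $M(ct)$ multiplies the norm by $c$, so we may assume $M(1)=1$. Rounding each $a_i$ down to an integer power of $2$ decreases the norm by a factor of at most $2$. It therefore suffices to obtain the constants $\frac14$ and $3$ when all weights are powers of $2$. Below, $u$ runs over the distinct values of the weights, and $m(u)=\#\{k:a_k=u\}$.

*Construction.* On $(0,1]$, the function $M(t)/t$ is the continuous distribution function of a random variable $\theta\in(0,1]$. Given $\theta$, let $Z=1/\theta$ with probability $\theta$, and $Z=0$ otherwise. Then $\mathbb EZ=1$ and
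$$
\mathbb E[tZ;\,tZ>1]=t\,\mathbb P(\theta<t)=M(t)\qquad(0\le t\le1). \tag{1}
$$
For $1\le i,k\le n$, take copies $Z_k$ of $Z$ and $\{0,1\}$-valued variables $\delta_{ik}$ with mean $1/m(a_k)$, all independent. Put
$$
V_i=\max_k\,a_kZ_k\delta_{ik}.
$$
These variables are integrable, and they are i.i.d. given $(Z_1,\dots,Z_n)$. In particular, their joint law is invariant under permutations.

*Estimate.* By this invariance and homogeneity, we may assume $x=x^*$ and $\|x\|=1$. Then $\sum_iM(a_ix_i)=1$, and so $a_kx_i\le a_1x_1\le1$ for all $i,k$. Interchanging the two maxima gives
$$
\max_ix_iV_i=\max_kW_k,\qquad\text{where}\quad W_k=Z_k\max_i\,\delta_{ik}a_kx_i .
$$
The $W_k$ are independent. The maximum defining $W_k$ is attained at the first $i$ with $\delta_{ik}=1$, and it is $0$ if there is no such $i$. Condition on the $\delta_{ik}$, apply (1), and group the indices $k$ by the value of $a_k$. With $0^0=1$, this gives
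$$
s:=\sum_k\mathbb E[W_k;W_k>1]=\sum_u\sum_{i=1}^n\Big(1-\frac1{m(u)}\Big)^{i-1}M(ux_i).
$$
For an integer $m\ge1$, the coefficients $(1-1/m)^{i-1}$ lie in $[0,1]$, have sum at most $m$, and are at least $1/e$ when $i\le m$. Since $M(ux_i)$ is non-increasing in $i$, it follows that
$$
\Phi/e\le s\le\Phi,\qquad\text{where}\quad\Phi=\sum_u\sum_{i\le m(u)}M(ux_i).
$$

The first $m(u)$ coordinates of $x$ are the largest ones, so
$$
\Phi\ge\sum_u\ \sum_{i:\,a_i=u}M(ux_i)=1 .
$$
If $i\le m(u)$, then at least $i$ weights equal $u$, and so $u\le a_i$. Thus $u=2^{-j}a_i$ for some integer $j\ge0$, and convexity gives
$$
\Phi\le\sum_i\sum_{j\ge0}M(2^{-j}a_ix_i)\le\sum_i\sum_{j\ge0}2^{-j}M(a_ix_i)=2 .
$$
Hence $1/e\le s\le2$, and Lemma 2 yields $\frac14<\frac1{1+e}\le\mathbb E\max_ix_iV_i\le3$. $\blacksquare$

### From the maximum to the square function

**Lemma 4.** *Let $V_1,\dots,V_n\ge0$ be i.i.d. and integrable. Let $x\in\mathbb R^n$ and $y=x^*+Hx$. Then*
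$$
\mathbb E\Big(\sum_ix_i^2V_i^2\Big)^{1/2}\le5\,\mathbb E\max_iy_iV_i .
$$

*Proof.* We may assume $x=x^*$. Then for every $k$,
$$
x_k\le y_k\qquad\text{and}\qquad\sum_{i\ge k}x_i^2=x_k^2+k(Hx)_k^2\le ky_k^2 .
$$
If $\mathbb E\max_iy_iV_i=0$, both sides of the claim vanish. Otherwise, scale the $V_i$ so that $\mathbb E\max_iy_iV_i=\frac12$. Lemma 2 then gives
$$
s:=\sum_i\mathbb E[y_iV_i;\,y_iV_i>1]\le1 .
$$

For every number $v\ge0$ we have
$$
\sum_ix_i^2v^2\,\mathbf 1_{\{y_iv\le1\}}\le1+\sum_i\mathbf 1_{\{y_iv>1\}}. \tag{2}
$$
This is trivial if $y_iv>1$ for all $i$. Otherwise, let $k$ be the first index with $y_kv\le1$. The left side is at most $v^2\sum_{i\ge k}x_i^2\le kv^2y_k^2\le k$, and the right side is at least $k$.

Integrating (2) against the common law of the $V_i$ gives
$$
\mathbb E\sum_ix_i^2V_i^2\,\mathbf 1_{\{y_iV_i\le1\}}\le1+\sum_i\mathbb P(y_iV_i>1)\le1+s\le2 .
$$
By Cauchy–Schwarz and $x_i\le y_i$, we conclude that
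$$
\mathbb E\Big(\sum_ix_i^2V_i^2\Big)^{1/2}
\le\mathbb E\Big(\sum_ix_i^2V_i^2\,\mathbf 1_{\{y_iV_i\le1\}}\Big)^{1/2}+\sum_i\mathbb E[x_iV_i;\,y_iV_i>1]
\le\sqrt2+1<\frac52.\qquad\blacksquare
$$

### Proof of Theorem 1

Take $V_1,\dots,V_n$ from Proposition 3. Apply Lemma 4 conditionally on $(Z_1,\dots,Z_n)$ and take expectations. Proposition 3 and (H2) then give
$$
\tfrac18\|x\|\le\mathbb E\max_i|x_i|V_i\le\mathbb E\Big(\sum_ix_i^2V_i^2\Big)^{1/2}\le15\,\|x^*+Hx\|\le15(1+C_2)\|x\|. \tag{3}
$$
Let $\varepsilon_1,\dots,\varepsilon_n$ be independent uniform signs, independent of the $V_i$. For every $b\in\mathbb R^n$,
$$
\max_i|b_i|\le\mathbb E\Big|\sum_i\varepsilon_ib_i\Big|\le\Big(\sum_ib_i^2\Big)^{1/2}. \tag{4}
$$
The first inequality holds because $b_j=\mathbb E(\varepsilon_j\sum_i\varepsilon_ib_i)$, and the second is Cauchy–Schwarz. By (3) and (4), the map
$$
x\mapsto\sum_i\varepsilon_iV_ix_i
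$$
embeds $\ell^n_{M,a}$ into $L_1$ with distortion at most $120(1+C_2)$.

To obtain the stated dimension, we round the $V_i$ to a grid. Put $R=\frac1{2n}\sum_iV_i$, and let $L_i$ be the least non-negative integer with $V_i\le R(L_i+1)$. Then
$$
L_i\le2n-1\qquad\text{and}\qquad V_i-R\le RL_i\le V_i .
$$
For each of the $N=(4n-1)^n$ vectors $w\in\{-(2n-1),\dots,2n-1\}^n$, put $c_w=\mathbb E[R;\,(\varepsilon_iL_i)_{i=1}^n=w]$. Define $Tx=(c_w\langle w,x\rangle)_w$. Then
$$
\|Tx\|_1=\mathbb E\Big|\sum_i\varepsilon_iRL_ix_i\Big| .
$$
Since $0\le RL_i\le V_i$, inequalities (4) and (3) give $\|Tx\|_1\le15(1+C_2)\|x\|$.

For the lower bound, note that $\mathbb ER=\frac12\mathbb EV_j$ for every $j$. Hence $\|x\|_\infty\,\mathbb ER\le\frac12\mathbb E\max_i|x_i|V_i$. Using (4) and (3) once more,
$$
\|Tx\|_1\ge\mathbb E\max_i|x_i|V_i-\|x\|_\infty\,\mathbb ER\ge\tfrac12\,\mathbb E\max_i|x_i|V_i\ge\tfrac1{16}\|x\|.\qquad\blacksquare
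$$

## 3. Two remarks

Neither remark is needed for the proof above.

**The dependence on $C_2$ is optimal, even under all the hypotheses of Theorem A.** Take $M(t)=t^r$ with $1<r<p$, and $a=(1,\frac1n,\dots,\frac1n)$. Then $\|x\|_\infty\le\|x\|\le2\|x\|_\infty$. So (H1) holds with $C_1=2$, and (H2) holds with $C_2=2\sqrt n$.

Suppose that a linear map $S$ satisfies $\|x\|\le\|Sx\|_{L_1}\le D\|x\|$, and put $f_i=Se_i$. Khintchine's inequality states that $\mathbb E|\sum_i\varepsilon_ib_i|\ge c(\sum_ib_i^2)^{1/2}$ with an absolute constant $c>0$. It gives
$$
2D\ge\mathbb E\Big\|\sum_i\varepsilon_if_i\Big\|_{L_1}\ge c\,\Big\|\Big(\sum_if_i^2\Big)^{1/2}\Big\|_{L_1}\ge\frac c{\sqrt n}\sum_i\|f_i\|_{L_1}\ge c\sqrt n .
$$
Thus $D\ge cC_2/4$. In particular, the constant in Theorem A must depend on the value of the absolute constant $C_2$.

**Theorem 1 covers more spaces than Theorem A.** Let $1<r<2$, $M(t)=t^r$ and $\omega_k=a_k^r$, so that $\|x\|^r=\sum_k\omega_k(x_k^*)^r$. Suppose that
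$$
\sum_{k\le m}\omega_kk^{-r/2}\le B\,m^{-r/2}\sum_{k\le m}\omega_k\qquad(1\le m\le n). \tag{5}
$$
This is the discrete form of the condition in Schütt's characterization of the Lorentz spaces that embed into $L_1$ [9].

Write $(x_i^*)^r=\sum_{m=i}^n\lambda_m$ with $\lambda_m\ge0$. The triangle inequality in $\ell_{2/r}$ gives $(Hx)_k^r\le k^{-r/2}\sum_{m>k}\lambda_mm^{r/2}$. Therefore
$$
\|Hx\|^r\le\sum_m\lambda_mm^{r/2}\sum_{k\le m}\omega_kk^{-r/2}\le B\sum_m\lambda_m\sum_{k\le m}\omega_k=B\|x\|^r,
$$
and Theorem 1 applies with $C_2=B^{1/r}$.

For example, the spaces $\ell_r^n$ satisfy (5) with $B=2/(2-r)$. Theorem A does not apply to them uniformly in $n$. Its growth condition forces $p>r$, and then (H1) at $x=e_1$ gives $C_1^r\ge\sum_{k\le n}k^{-r/p}\to\infty$.
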